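\documentclass[11pt,reqno]{amsart}

\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbb{D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda^{\mathrm{s}}_1}
\newcommand{\la}{\lambda^{*}_1}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Int{int}
\DeclareMathOperator\re{Re}
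\DeclareMathOperator\im{Im}

\begin{document}

\begin{abstract}
We prove that on every standard solid torus, whatever its aspect ratio, the first positive Amp\`erian curl eigenvalue is simple and its eigenfield is rotationally symmetric. We also prove that every solid torus of revolution loses this symmetry when it is stretched far enough along its axis, and we give an explicit sufficient height for annular cylinders of arbitrary radii. Peralta-Salas, Perrella and Pfefferl\'e had obtained symmetry for sufficiently thin standard tori, and asymmetry for tall annular cylinders with a special ratio of radii.
\end{abstract}

\title[Woltjer's problem on standard and elongated tori]{Woltjer's variational problem on standard tori of any aspect ratio and on elongated tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider a smooth bounded domain $\Omega\subset\RR^3$, and the divergence-free vector fields on $\Omega$ which are tangent to $\partial\Omega$. Woltjer's variational problem \cite{W58} asks for the fields of least $L^2$-energy among those with a prescribed positive helicity. By \cite{LA91,CDG01}, its solutions are the appropriately normalised eigenfields for the least positive eigenvalue $\lambda_1(\Omega)$ of
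\begin{equation}\label{eq:beltrami}
\curl B=\lambda B\ \text{ in }\Omega,\qquad B\cdot\mathbf n=0\ \text{ on }\partial\Omega,
\end{equation}
under the \emph{Amp\`erian} condition: $B$ has no circulation along boundary curves which bound a surface outside $\Omega$. We call these fields the \emph{first eigenfields}.

This paper is about whether the first eigenfields of a solid torus of revolution are invariant under its rotations. Let $(r,\varphi,z)$ be cylindrical coordinates. Given a smoothly embedded closed disk $\Sigma$ in the half-plane $\{(r,z):r>0\}$, we write $\cR_\Sigma$ for the solid torus swept out by $\Sigma$. When $\Sigma$ is the round disk with centre $(R,0)$ and radius $a<R$, this is the \emph{standard solid torus} $\cR_{a,R}$.

The closest earlier work is that of Peralta-Salas, Perrella and Pfefferl\'e \cite{PPP}, who showed that both answers occur. Their Theorem 1.2 gives simplicity and symmetry on $\cR_{a,R}$ when $a/R$ is sufficiently small. Its proof is a comparison with a flat tube that costs a factor $\sqrt{(R-a)/(R+a)}$, so it cannot reach tori with a small hole. For those, the evidence has been numerical; see Tsuji \cite{T91,T93} and the discussion in \cite{PPP}. Their Theorem 1.3 gives asymmetry for sufficiently tall, smoothly capped annular cylinders $a\le r\le b$. There the ratio $a/b$ is not arbitrary: it is a zero of a determinant of Bessel functions, whose existence rests on a computer assisted sign check. In the simply connected setting, the spectrum is known explicitly on balls and spherical shells \cite{CK57,CDGT00}, and asymmetry was found numerically on long solid cylinders \cite{B81,F81}.

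Our first theorem removes the thinness hypothesis altogether. As usual, $j_{\nu,i}$ is the $i$-th positive zero of the Bessel function $J_\nu$.

\begin{theorem}\label{thm:sym}
For all $0<a<R$, the first positive Amp\`erian curl eigenvalue of $\cR_{a,R}$ is simple, and its eigenfield is rotationally symmetric. Moreover,
\[
\frac{j_{0,1}^2}{a^2}+\frac{2}{3R^2}\le\lambda_1(\cR_{a,R})^2\le\frac{j_{0,1}^2}{a^2}+\frac{6}{5R^2}.
\]
\end{theorem}

Our second theorem shows that asymmetry needs neither special radii nor straight walls.

\begin{theorem}\label{thm:asym}
Let $\Sigma$ be a smoothly embedded closed disk in $\{r>0\}$.
\begin{enumerate}
\item Let $0<a<b$ be arbitrary and let $L^3\ge142\,b^2(b-a)$. If
\[
[a,b]\times[-L/2,L/2]\subset\Sigma\subset[a,b]\times\RR,
\]
then no first eigenfield of $\cR_\Sigma$ is rotationally symmetric.
\item Let $\Sigma$ be arbitrary and put $\Sigma_T=\{(r,Tz):(r,z)\in\Sigma\}$. For all sufficiently large $T$, no first eigenfield of $\cR_{\Sigma_T}$ is rotationally symmetric.
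\end{enumerate}
\end{theorem}

\begin{remark}
We record a few consequences and features of these results.
\begin{enumerate}
\item On any standard solid torus, the solution of Woltjer's problem is unique up to sign. By reflection in a plane through the axis, both theorems also apply to negative helicity.
\item Thinness alone does not force symmetry, even for convex cross-sections. Taking $b=1$ and $1-a=L^3/142$ with $L$ small in Theorem \ref{thm:asym}, one gets asymmetric examples whose cross-sections are convex and lie in an arbitrarily small neighbourhood of $(1,0)$.
\item By the second part of Theorem \ref{thm:asym}, the round disks in Theorem \ref{thm:sym} cannot be replaced by arbitrary ellipses.
\item No machine computation is involved. Apart from the value of $\pi$, the only numerical input is the list \eqref{eq:zeros} of tabulated Bessel zeros.
\end{enumerate}
\end{remark}

We adopt from \cite{PPP} the splitting of the spectrum into a symmetric and an antisymmetric part, but we compare the two parts in a different way. For Theorem \ref{thm:sym} we begin with the classical fact, underlying the potentials of \cite{CK57}, that $\mathbf x\cdot B$ and $B_z$ solve the scalar Helmholtz equation. On a standard torus, two combinations of these functions have boundary values differing by the factor $e^{2i\theta}$, where $\theta$ is the poloidal angle. We show that this pair lies in the kernel of an indefinite Hermitian form, and we construct complementary positive and negative subspaces for the form out of holomorphic functions. To keep the estimates uniform as the hole closes, we use the rotational symmetry which the cross-section has as a \emph{hyperbolic} disk, together with Robinson's energy delay inequality from signal processing \cite{R62}.

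For Theorem \ref{thm:asym} we use that, on an infinite annular cylinder, the bottom of the symmetric spectrum is also attained by a non-symmetric field, and that a slow vertical twist lowers the latter eigenvalue to first order. This is reminiscent of the tilting of a prolate spheromak \cite{RB79}. An explicit trial field makes it quantitative.

Section \ref{sec:prelim} collects what we need from earlier work. Sections \ref{sec:sym} and \ref{sec:asym} deduce the two theorems from a number of lemmas. The Hermitian form is constructed in Section \ref{sec:form}, the hyperbolic tools are developed in Section \ref{sec:hyp}, and positivity is established in Sections \ref{sec:m1} and \ref{sec:m2}. The trial field is given in Section \ref{sec:trial}. Two appendices contain scalar estimates on the disk.

\section{Preliminaries}\label{sec:prelim}

In this section $\cR=\cR_\Sigma$ is any smooth solid torus of revolution. All the facts recalled here are taken from \cite{C99,PPP}.

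\subsection{The symmetric spectrum}

Let $\ls(\cR)$ be the least positive Amp\`erian eigenvalue which has a rotationally symmetric eigenfield. Its square is the first Dirichlet eigenvalue of the Grad--Shafranov operator $-\partial_r^2-\partial_z^2+r^{-1}\partial_r$ on $\Sigma$; see \cite{C99} and \cite[Proposition 2.1]{PPP}. Writing the flux function as $ru$, this says
\begin{equation}\label{eq:rayleigh}
\ls(\cR)^2=\min_{0\ne u\in H^1_0(\Int\Sigma)}\frac{\int_\Sigma\big(r|\nabla u|^2+r^{-1}|u|^2\big)\,dr\,dz}{\int_\Sigma r|u|^2\,dr\,dz}.
\end{equation}

\subsection{The antisymmetric spectrum}

A complex vector field has \emph{mode} $m\in\ZZ$ if it equals $(B_re_r+B_\varphi e_\varphi+B_ze_z)e^{im\varphi}$, where $e_r,e_\varphi,e_z$ is the orthonormal cylindrical frame and the coefficients depend only on $(r,z)$. A number $\lambda\neq0$ is an \emph{antisymmetric eigenvalue} if \eqref{eq:beltrami} has a smooth nonzero solution of some mode $m\ne0$. By conjugation one may take $m\ge1$. Such solutions are automatically Amp\`erian, and there is a least positive antisymmetric eigenvalue $\la(\cR)$ \cite[Section 2.2]{PPP}.

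Call a pair of complex functions $p,q\in L^2(\RR^2)$ \emph{admissible} if they are supported in $\Sigma$ and $i\partial_zp-\partial_rq\in L^2(\RR^2)$.

\begin{proposition}\label{prop:var}
For every $m\ge1$ and every admissible pair,
\begin{equation}\label{eq:var}
\la(\cR)\cdot2m\re\int p\bar q\,dr\,dz\le\int\Big(r|i\partial_zp-\partial_rq|^2+\frac{m^2}{r}\big(|p|^2+|q|^2\big)\Big)dr\,dz.
\end{equation}
Equality holds for some $m$ and some nonzero admissible pair.
\end{proposition}

This is \cite[Lemma 6.3]{PPP} in coordinates. Indeed, put $A=(ip\,e_r+q\,e_z)e^{im\varphi}$. Then \eqref{eq:var} says that $\la$ times the helicity of $\curl A$ is at most its energy, and it passes from smooth compactly supported pairs to admissible ones by density. Equality comes from an eigenfield, because a solution $B$ of \eqref{eq:beltrami} of mode $m\neq0$ has the vector potential
\begin{equation}\label{eq:potential}
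A=-\frac im\,B\times re_\varphi,
\end{equation}
which is of the above form and is normal to the boundary.

\subsection{Comparing the two spectra}

\begin{lemma}[{\cite[Lemma 2.5 and Section 3]{PPP}}]\label{lem:key}
If $\ls(\cR)<\la(\cR)$, then $\lambda_1(\cR)=\ls(\cR)$ is simple and has a symmetric eigenfield. If $\ls(\cR)>\la(\cR)$, then no first eigenfield is symmetric. The first alternative holds for $\cR_{a,R}$ when $a/R$ is sufficiently small.
\end{lemma}

\section{Proof of Theorem \ref{thm:sym}}\label{sec:sym}

By scaling we take $a=1<R$. The following notation is used in every part of the paper which concerns Theorem \ref{thm:sym}. We identify the cross-section with the unit disk $\DD$ through $x=r-R$, $y=z$, and set
\[
w=x+iy=se^{i\theta},\qquad\eps=\frac1R,\qquad\delta=\sqrt{1-\eps^2},\qquad\rho=\frac rR=1+\eps x,\qquad\lambda=\ls(\cR_{1,R}).
\]
The symbols $\int$, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to area measure on $\DD$. On the unit circle, $\oint$ is integration in $\theta$, a prime is $d/d\theta$, and $h=\sum h_ne^{in\theta}$ is the Fourier series of $h$. We abbreviate $j=j_{0,1}$ and use
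\begin{equation}\label{eq:zeros}
\begin{gathered}
5.783<j^2<5.784,\qquad j_{1,1}^2>14.68,\qquad j_{0,2}^2>j_{2,1}^2>26.37,\\
j_{5/2,1}>5.763,\qquad j_{7/2,1}>6.98.
\end{gathered}
\end{equation}
Let $\omega$ be the positive multiple of $J_0(js)$ with $\|\omega\|=1$, and let $M=\int\omega^2/\rho$. The next lemma is proved in Appendix \ref{app:lambda}.

\begin{lemma}\label{lem:lambda}
For every $Z\in L^2(\DD)$ one has $\int|Z|^2/\rho^2\ge\frac89|(Z,\omega)|^2$. Moreover,
\[
1\le M\le1+\frac{\eps^2}5,\qquad\frac23\eps^2\le\lambda^2-j^2\le M\eps^2.
\]
In particular $\lambda^2\le j^2+\frac65\eps^2<7-\frac65\delta^2$.
\end{lemma}

Our aim is to show that $\lambda$ is never an antisymmetric eigenvalue. Fix an integer $m\ge1$ and put $k=m\eps$. The Helmholtz equation for a function $F(r,z)e^{im\varphi}$ on the torus corresponds to the Hermitian form
\[
Q(F,G)=\int\Big(\rho\,\nabla F\cdot\nabla\bar G+\Big(\frac{k^2}\rho-\lambda^2\rho\Big)F\bar G\Big)
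\]
on $H^1(\DD)$. For this and other forms we write $Q(F)=Q(F,F)$. By \eqref{eq:rayleigh}, $Q\ge0$ on $H^1_0(\DD)$. It is positive definite there if $m\ge2$. If $m=1$, its kernel is spanned by a function $u>0$, and $\partial_su<0$ on $\partial\DD$ by Hopf's lemma. For a smooth function $g$ on the circle, let
\[
N(g)=\inf\{Q(F):F\in H^1(\DD),\ F|_{\partial\DD}=g\}\in[-\infty,\infty).
\]
We also need two Hermitian forms on the circle. The first is
\[
\fp(g,h)=-i\oint g'\bar h,\qquad\text{so that}\qquad\fp(h)=2\pi\sum_{n\in\ZZ}n|h_n|^2.
\]
The second is defined on the space $X$ of smooth functions with mean zero, by
\[
\fb(\phi,\psi)=\fp(\rho\phi,\rho\psi)+k^2\fp(\chi,\eta),\qquad\text{where }\chi'=\phi,\ \eta'=\psi.
\]
Finally, $\cO$ is the space of holomorphic functions on $\DD$ which are smooth up to the boundary.

\begin{definition*}
The mode $m$ is \emph{separated} if there is a linear functional $c:\cO\to\CC$ such that, for every nonzero $f\in\cO$, the function $\phi=wf+c(f)\bar w\in X$ satisfies
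\begin{equation}\label{eq:sep}
2\fb(\phi)+N(w\phi)>N(\bar w\phi).
\end{equation}
\end{definition*}

The reason for this definition is the following criterion, proved in Section \ref{sec:form}.

\begin{lemma}\label{lem:criterion}
If the mode $m$ is separated, then $\lambda$ has no eigenfield of mode $m$.
\end{lemma}

The main work is the case $m=1$, which is done in Section \ref{sec:m1}.

\begin{lemma}\label{lem:m1}
The mode $m=1$ is separated for every $\eps\in(0,1)$.
\end{lemma}

The other modes are treated in Section \ref{sec:m2}.

\begin{lemma}\label{lem:m2}
For every $\eps\in(0,1)$ and $m\ge2$, the number $\lambda$ has no eigenfield of mode $m$.
\end{lemma}

Together, these three lemmas show that the function $R\mapsto\la(\cR_{1,R})-\ls(\cR_{1,R})$ has no zero on $(1,\infty)$. This function is continuous, by \eqref{eq:rayleigh} and Proposition \ref{prop:var}: a small change of $R$ multiplies the weight $r=R+x$ on $\DD$ by a factor uniformly close to $1$. By Lemma \ref{lem:key} it is positive for large $R$, and hence for all $R>1$. Simplicity and symmetry now follow from Lemma \ref{lem:key}, and the bounds on $\lambda_1$ from Lemma \ref{lem:lambda}.\qed

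\section{Proof of Theorem \ref{thm:asym}}\label{sec:asym}

For $0<a<b$, define $\mu(a,b)>0$ by
\begin{equation}\label{eq:mu}
\mu(a,b)^2=\min_{0\ne u\in H^1_0(a,b)}\frac{\int_a^b\big(r(\partial_ru)^2+r^{-1}u^2\big)dr}{\int_a^bru^2\,dr}.
\end{equation}
With $v=\sqrt r\,u$ the numerator becomes $\int_a^b\big((\partial_rv)^2+\frac3{4r^2}v^2\big)dr$, so $\mu(a,b)\ge\pi/(b-a)$. Let $\mu_\Sigma>0$ be the infimum of $\mu(a,b)$ over all horizontal segments $[a,b]\times\{z\}\subset\Int\Sigma$. Applying \eqref{eq:mu} on each horizontal slice of a compactly supported function in \eqref{eq:rayleigh}, we get
\begin{equation}\label{eq:slice}
\ls(\cR_\Sigma)\ge\mu_\Sigma.
\end{equation}
The matching upper bound for $\la$ is proved in Section \ref{sec:trial}.

\begin{lemma}\label{lem:trial}
Suppose that $\Sigma$ contains a vertical translate of $[a,b]\times[-L/2,L/2]$, and put $\kappa=\pi/L$ and $\mu=\mu(a,b)$. If $0<\nu\le\mu$ and
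\begin{equation}\label{eq:trialcond}
(\mu^2-\nu^2)\Big(1+\frac73b^2\kappa^2\Big)<2\kappa\Big(\nu-\frac{43}3b^2\kappa^3\Big),
\end{equation}
then $\la(\cR_\Sigma)<\nu$.
\end{lemma}

For the first part of the theorem, take $\nu=\mu=\mu(a,b)$. Since $43\pi^2/3<142$, the hypothesis on $L$ gives $\frac{43}3b^2\kappa^3<\pi/(b-a)\le\mu$, so \eqref{eq:trialcond} holds. Also $\mu_\Sigma\ge\mu$, because $\Sigma\subset[a,b]\times\RR$. Thus $\la(\cR_\Sigma)<\mu\le\ls(\cR_\Sigma)$.

For the second part, take $\nu=\mu_\Sigma$, and note that $\mu_{\Sigma_T}=\nu$ for all $T>0$. Let $r_1$ be the maximum of $r$ on $\Sigma$. First fix $L$ so large that $\frac{43}3r_1^2\kappa^3<\nu$. Then choose a segment $[a,b]\times\{z_0\}\subset\Int\Sigma$ with $\mu(a,b)$ so close to $\nu$ that \eqref{eq:trialcond} holds; this is possible because $b\le r_1$. Some rectangle $[a,b]\times[z_0-d,z_0+d]$ with $d>0$ lies in $\Sigma$. For $T\ge L/(2d)$, Lemma \ref{lem:trial} and \eqref{eq:slice} give $\la(\cR_{\Sigma_T})<\nu\le\ls(\cR_{\Sigma_T})$.

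In both cases Lemma \ref{lem:key} finishes the proof.\qed

\section{Proof of Lemma \ref{lem:criterion}}\label{sec:form}

Let $B$ be a solution of \eqref{eq:beltrami} on $\cR_{1,R}$ of mode $m$ and with eigenvalue $\lambda$. We must show that $B=0$.

\subsection{A boundary identity}

On the unit circle, $(B_r,B_z)=\phi\,(-y,x)$ for a smooth function $\phi$. Two of the components of $\curl B=\lambda B$ are
\[
\lambda rB_r=imB_z-\partial_y(rB_\varphi),\qquad\lambda rB_z=\partial_x(rB_\varphi)-imB_r.
\]
Multiplying them by $x$ and $y$ and adding, we find that on the circle
\[
\phi=\chi',\qquad\text{where }\chi=\frac{rB_\varphi}{im}.
\]
In particular $\phi\in X$. The function $\sigma=xB_r+yB_z$ vanishes on the circle, where the equation $\Div B=0$ takes the form
\begin{equation}\label{eq:div}
\partial_s\sigma+\phi'+\frac{\rho'}\rho\phi-\frac{k^2}{\rho^2}\chi=0.
\end{equation}

Now put
\[
W_1=\frac{rB_r+zB_z}R=B_r+\eps\sigma,\qquad W_2=B_z.
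\]
In $\RR^3$ we have $\Delta B=-\lambda^2B$, and $\Delta(\mathbf x\cdot B)=\mathbf x\cdot\Delta B+2\Div B$ for the position vector $\mathbf x$. Hence both $W_1e^{im\varphi}$ and $W_2e^{im\varphi}$ solve the Helmholtz equation. We have $xW_1+yW_2=\rho\sigma$ throughout $\DD$, so \eqref{eq:div} gives
\begin{equation}\label{eq:bdry}
\rho\,(x\,\partial_sW_1+y\,\partial_sW_2)=k^2\chi-\rho(\rho\phi)'\qquad\text{on }\partial\DD.
\end{equation}
In terms of $F_\pm=W_2\mp iW_1$, the boundary conditions become
\begin{equation}\label{eq:bdrypm}
F_+=w\phi,\qquad F_-=\bar w\phi,\qquad\rho\,(\bar w\,\partial_sF_+-w\,\partial_sF_-)=2i\rho(\rho\phi)'-2ik^2\chi.
\end{equation}

Let $Y$ be the space of pairs $\mathbf G=(G_+,G_-)\in H^1(\DD)^2$ whose boundary values are $(w\psi,\bar w\psi)$ for some $\psi\in X$. On $Y$ consider the Hermitian form determined by
\[
\fh(\mathbf G)=Q(G_+)-Q(G_-)+2\fb(\psi).
\]
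The pair $\mathbf F=(F_+,F_-)$ lies in $Y$. For any $\mathbf G\in Y$, Green's formula and \eqref{eq:bdrypm} give
\[
Q(F_+,G_+)-Q(F_-,G_-)=\oint\big(2i\rho(\rho\phi)'-2ik^2\chi\big)\bar\psi=-2\fb(\phi,\psi).
\]
In other words,
\begin{equation}\label{eq:null}
\fh(\mathbf F,\mathbf G)=0\qquad\text{for all }\mathbf G\in Y.
\end{equation}

\subsection{Splitting the boundary data}

Let $X_+=\{wf+c(f)\bar w:f\in\cO\}$, and let $X_-$ consist of the conjugates of its elements. Since $N(\bar g)=N(g)$ and $\fb(\bar\psi)=-\fb(\psi)$, inequality \eqref{eq:sep} implies
\begin{equation}\label{eq:sepminus}
2\fb(\psi)+N(w\psi)<N(\bar w\psi)\qquad\text{for }0\ne\psi\in X_-.
\end{equation}
Hence $X_+\cap X_-=\{0\}$. Every element of $X$ is uniquely of the form $wf+\overline{wg}$ with $f,g\in\cO$. The linear map
\[
wf+\overline{wg}\longmapsto\big(wf+c(f)\bar w\big)+\overline{\big(wg+c(g)\bar w\big)}
\]
is therefore injective on $X$. It differs from the identity by a map of finite rank, so it is also surjective. Thus $\phi=\phi_1+\phi_2$ with $\phi_1\in X_+$ and $\phi_2\in X_-$.

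If $\phi_1\ne0$, use \eqref{eq:sep} to choose an extension $G_-$ of $\bar w\phi_1$ with $Q(G_-)<2\fb(\phi_1)+N(w\phi_1)$. Otherwise let $G_-=0$. If $\phi_2\ne0$, use \eqref{eq:sepminus} to choose an extension $G_+$ of $w\phi_2$ with $2\fb(\phi_2)+Q(G_+)<N(\bar w\phi_2)$. Otherwise let $G_+=0$. Then $\mathbf F$ is the sum of
\[
\mathbf F_1=(F_+-G_+,\,G_-)\in Y\qquad\text{and}\qquad\mathbf F_2=(G_+,\,F_--G_-)\in Y.
\]
By these choices, and since $Q\ge0$ on $H^1_0(\DD)$, we have $\fh(\mathbf F_1)\ge0\ge\fh(\mathbf F_2)$. The first inequality is strict if $\phi_1\ne0$, and the second is strict if $\phi_2\ne0$. But \eqref{eq:null} gives $\fh(\mathbf F_1)=\fh(\mathbf F-\mathbf F_2)=\fh(\mathbf F_2)$. Therefore $\phi=0$.

It follows that $\chi$ is constant and that $W_1,W_2$ lie in the kernel of $Q$ on $H^1_0(\DD)$. If $m\ge2$, they vanish. If $m=1$, then $W_i=\alpha_iu$ for constants $\alpha_i$, and \eqref{eq:bdry} reads
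\[
\alpha_1x+\alpha_2y=\frac{k^2\chi}{\rho\,\partial_su}\qquad\text{on }\partial\DD.
\]
The left side has mean zero and $\rho\,\partial_su<0$. So $\chi=0$, and then $\alpha_1=\alpha_2=0$. In either case $B_r=B_z=0$, and $\Div B=0$ gives $B_\varphi=0$.\qed

\section{The cross-section as a hyperbolic disk}\label{sec:hyp}

Here we prepare the tools for verifying \eqref{eq:sep}. The substitution $Z=\sqrt\rho\,F$ and an integration by parts give
\begin{equation}\label{eq:liouville}
Q(F)=\int\big(|\nabla Z|^2+(V-\lambda^2)|Z|^2\big)-\frac\eps2\oint x|F|^2,\qquad V=\Big(m^2-\frac14\Big)\frac{\eps^2}{\rho^2}.
\end{equation}
The measure $V\,dx\,dy$ is a multiple of the area of the hyperbolic metric $(dr^2+dz^2)/r^2$. As in classical toroidal coordinates, we move the hyperbolic centre of $\DD$ to the origin by setting
\[
\zeta=\frac{w+\beta}{1+\beta w},\qquad\beta=\frac\eps{1+\delta}.
\]
Then $\eps=2\beta/(1+\beta^2)$ and $1-\delta=2\beta^2/(1+\beta^2)$, and a direct computation shows that
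\begin{equation}\label{eq:hypmetric}
\frac{\eps|dw|}\rho=\frac{2\beta|d\zeta|}{1-\beta^2|\zeta|^2}\qquad\text{in }\DD.
\end{equation}
On the circle, where we write $\zeta=e^{i\vartheta}$, we have
\begin{equation}\label{eq:circle}
|1+\beta w|^2=(1+\beta^2)\rho,\qquad\frac{d\vartheta}{d\theta}=\frac\delta\rho.
\end{equation}

For $f\in\cO$ define
\[
I_0=2\|f\|^2,\qquad I_1=\oint\rho|f|^2,\qquad I_2=\fp(\rho wf).
\]
Given $c\in\CC$, we always write $\gamma=\sqrt{2\pi}\,|c|$.

\begin{lemma}\label{lem:moments}
One has $I_1\ge\delta I_0$ and $I_0I_2\ge I_1^2$. Moreover,
\[
\fb(wf+c\bar w)=I_2+k^2I_0-\Big(1+\frac{\eps^2}2+k^2\Big)\gamma^2.
\]
\end{lemma}

\begin{proof}
Let $\chi\in\cO$ satisfy $i\,d\chi/dw=f$. On the circle $\chi'=wf$, and $\fp(\chi)=2\|f\|^2$. Expand $\chi=\sum_{n\ge0}a_n\zeta^n$. The form $\fp$ does not depend on the parametrisation of the circle, and $\rho wf=\delta\,d\chi/d\vartheta$ by \eqref{eq:circle}. Hence
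\[
I_l=2\pi\sum_{n\ge1}(\delta n)^l\,n|a_n|^2,\qquad l=0,1,2,
\]
which gives the two inequalities. In the variable $\theta$, the function $\rho wf$ has no negative frequencies, while $\rho\bar w=\frac\eps2+\bar w+\frac\eps2\bar w^2$ has no positive ones. So $wf$ and $\bar w$ are $\fb$-orthogonal, and $\fb(\bar w)=-2\pi(1+\eps^2/2+k^2)$.
\end{proof}

We measure the negative frequencies of a function $h$ on the circle by
\[
\Pi(h)=2\pi\sum_{n<0}|n||h_n|^2=\min\big\{2\|\partial_{\bar w}Z\|^2:Z|_{\partial\DD}=h\big\}.
\]
The second expression follows from $4\|\partial_{\bar w}Z\|^2=\|\nabla Z\|^2-\fp(h)$ and the Dirichlet principle. It is conformally invariant, so $\Pi(h)$ can equally be computed from the Fourier coefficients in $\vartheta$.

\begin{lemma}\label{lem:Pi}
For $f\in\cO$ and $c\in\CC$,
\[
\Pi\big(\sqrt\rho\,(f+c\bar w^2)\big)\le\frac{1-\delta}8I_0+\frac{49}{24}\gamma^2.
\]
\end{lemma}

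\begin{proof}
By \eqref{eq:circle} we may use the extension $Z=(1+\beta^2)^{-1/2}|1+\beta w|(f+c\bar w^2)$, for which
\[
|\partial_{\bar w}Z|=(1+\beta^2)^{-1/2}\Big|\frac\beta2f+2c\bar w+\frac52\beta c\bar w^2\Big|.
\]
The three terms are orthogonal in $L^2(\DD)$. Thus
\[
2\|\partial_{\bar w}Z\|^2=\frac{\beta^2}{4(1+\beta^2)}I_0+\frac{2+\frac{25}{12}\beta^2}{1+\beta^2}\gamma^2,
\]
and the claim follows since $\beta<1$.
\end{proof}

Let $Q_0$ and $N_0$ be defined like $Q$ and $N$, but with the term containing $\lambda$ omitted. Clearly $N\le N_0$. The next lemma captures a cancellation between two values of $N_0$ which is essential as $\eps\to1$.

\begin{lemma}\label{lem:delay}
For every smooth function $g$ on the circle, $N_0(w^2g)\ge N_0(g)-\Pi(\sqrt\rho\,g)$.
\end{lemma}

\begin{proof}
The boundary term in \eqref{eq:liouville} is the same for $g$ and for $w^2g$. So it suffices to prove $D(w^2h)\ge D(h)-\Pi(h)$, where $D(h)$ is the minimum of $\int(|\nabla Z|^2+V|Z|^2)$ over extensions of $h$. By \eqref{eq:hypmetric} this energy is invariant under rotations of $\zeta$. Therefore
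\[
D(h)=2\pi\sum_{n\in\ZZ}\Lambda_{|n|}|\hat h_n|^2\qquad\text{for }h=\sum_n\hat h_ne^{in\vartheta},
\]
where $\Lambda_0\le\Lambda_1\le\cdots$ because the angular part of the energy increases with $|n|$.

Let $Z_0$ be the minimiser with boundary value $1$. By the maximum principle $0<Z_0\le1$. For $n\ge0$, the equation for $Z_0$ shows that $\zeta^nZ_0$ has energy
\[
2\pi\Lambda_0+\int Z_0^2|\nabla\zeta^n|^2\le2\pi(\Lambda_0+n).
\]
Hence $\Lambda_n\le\Lambda_0+n$. It follows that $D_+\le D\le D_++\Pi$, where
\[
D_+(h)=2\pi\Lambda_0\sum_{l\in\ZZ}|\hat h_l|^2+2\pi\sum_{n\ge0}(\Lambda_{n+1}-\Lambda_n)\sum_{l>n}|\hat h_l|^2.
\]

It remains to show that $D_+(w^2h)\ge D_+(h)$, and this is the energy delay argument of \cite{R62}. Let $P_n$ project onto the frequencies at most $n$ in $\vartheta$. As $w^2$ is holomorphic in $\zeta$, we have $P_n(w^2h)=P_n(w^2P_nh)$. As $|w^2|=1$ on the circle, the norm of $P_n(w^2h)$ in $L^2(d\vartheta)$ is at most that of $P_nh$, while $w^2h$ and $h$ have the same norm. So no tail $\sum_{l>n}|\hat h_l|^2$ decreases when $h$ is replaced by $w^2h$.
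\end{proof}

\section{Proof of Lemma \ref{lem:m1}}\label{sec:m1}

Here $m=1$ and $k=\eps$. For $0\ne f\in\cO$ we choose
\[
c=c(f)=-\frac{\oint\rho\,(\partial_su)\,w^2f}{\oint\rho\,\partial_su},\qquad\phi=wf+c\bar w.
\]
Then $w\phi=w^2f+c$ is orthogonal to $\rho\,\partial_su$. By the Fredholm alternative, there is a smooth function $F$ with boundary value $w\phi$ such that $Q(F,v)=0$ for all $v\in H^1_0(\DD)$. Since $Q\ge0$ on $H^1_0(\DD)$, we have $N(w\phi)=Q(F)$. Adding a multiple of $u$ to $F$, we arrange that $Z=\sqrt\rho\,F$ satisfies
\begin{equation}\label{eq:Z}
-\Delta Z+(V-\lambda^2)Z=0,\qquad\int Z=0.
\end{equation}

\subsection{The constant $c$ is small}

We claim that
\begin{equation}\label{eq:gamma}
\gamma^2\le\frac{11}{40}\eps^2\|Z\|^2.
\end{equation}
Put $\alpha=\lambda^2-j^2$. Since $\oint\rho w^2f=0$, Green's formula turns $Q(F,\omega)=0$ into
\[
2\pi c\,\partial_s\omega|_{s=1}=\int FE,\qquad E=\alpha\rho\omega+\eps\Big(\omega_x-\frac{\eps\omega}\rho\Big).
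\]
As $(\partial_s\omega)^2=j^2/\pi$ at $s=1$, this gives $2j^2\gamma^2\le\|Z\|^2\int E^2/\rho$. Integration by parts yields
\[
\int\frac1\rho\Big(\omega_x-\frac{\eps\omega}\rho\Big)^2=\int\frac{\omega_x^2}\rho-\eps^2\int\frac{\omega^2}{\rho^3},\qquad\int\frac{|\nabla\omega|^2}\rho=j^2M+\eps^2\int\frac{\omega^2}{\rho^3}.
\]
Consequently
\[
\int\frac{E^2}\rho=-\alpha(2M\eps^2-\alpha)+\eps^2\Big(j^2M-\int\frac{\omega_y^2}\rho\Big).
\]
The even part of $1/\rho$ in $x$ is at least $1$, so $\int\omega_y^2/\rho\ge j^2/2$. By Lemma \ref{lem:lambda}, $\alpha(2M\eps^2-\alpha)\ge\frac23(2M-\frac23)\eps^4\ge\frac89\eps^4$. Since $\frac89>\frac3{20}j^2$, we conclude that
\[
\int\frac{E^2}\rho\le\eps^2j^2\Big(\frac12+\frac{\eps^2}5-\frac{3\eps^2}{20}\Big)\le\frac{11}{20}\eps^2j^2,
\]
which proves \eqref{eq:gamma}.

\subsection{Reduction to a weighted norm}

The function $sF$ has the same boundary value as $F$, and $|\nabla s|=1$. Since $Q(F,s^2F-F)=0$,
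\[
Q(sF)=\re Q(F,s^2F)+\int\rho|F|^2=Q(F)+\|Z\|^2.
\]
Hence
\[
N_0(w\phi)\le Q_0(sF)=N(w\phi)+\int(1+\lambda^2s^2)|Z|^2.
\]
Next we apply Lemmas \ref{lem:Pi} and \ref{lem:delay} to $g=\bar w\phi=f+c\bar w^2$, and we evaluate $\fb(\phi)$ by Lemma \ref{lem:moments}. The terms containing $c$ produce a total loss of $(2+3\eps^2+\frac{49}{24})\gamma^2$, which is at most $2\eps^2\|Z\|^2$ by \eqref{eq:gamma}. Therefore
\begin{equation}\label{eq:reduction}
2\fb(\phi)+N(w\phi)-N_0(\bar w\phi)\ge2I_2+\Big(2\eps^2-\frac{1-\delta}8\Big)I_0-\int(1+2\eps^2+\lambda^2s^2)|Z|^2.
\end{equation}
Since $N\le N_0$, it is enough to show that the right side is positive.

\subsection{Estimate of the weighted norm}

We use the following inequality, proved in Appendix \ref{app:weighted}.

\begin{lemma}\label{lem:weighted}
Let $m=1$, and let $Z$ be a smooth solution of \eqref{eq:Z} with boundary value $h$. Define $\tau\ge0$ by $\tau^2=2\pi(|h_1|^2+|h_{-1}|^2)$. Then
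\[
\int(5+7s^2)|Z|^2\le\frac52\oint|h|^2+5\tau^2.
\]
\end{lemma}

In our case $h=\sqrt\rho\,w^2f+c\sqrt\rho$, and $\oint|h|^2=I_1+\gamma^2$. The frequencies $1$ and $-1$ of the first summand are the frequencies $-1$ and $-3$ of $\sqrt\rho\,f$, which Lemma \ref{lem:Pi} controls. The odd frequencies of $\sqrt\rho$ make up the function
\[
\frac{\eps x}{\sqrt{1+\eps x}+\sqrt{1-\eps x}},
\]
whose modulus is at most $|x|/\sqrt2$. By the triangle and Cauchy--Schwarz inequalities,
\[
\tau^2\le\bigg(\sqrt{\frac{1-\delta}8I_0}+\frac\gamma2\bigg)^2\le\frac{1-\delta}5I_0+\frac23\gamma^2.
\]
We insert this in Lemma \ref{lem:weighted}. The resulting term $\frac{35}6\gamma^2$ is at most $2\|Z\|^2$ by \eqref{eq:gamma}, so
\[
\int(3+7s^2)|Z|^2\le\frac52I_1+(1-\delta)I_0.
\]
By Lemma \ref{lem:lambda},
\[
1+2\eps^2+\lambda^2s^2\le3+7s^2-\delta^2\Big(2+\frac65s^2\Big)\le\Big(1-\frac8{25}\delta^2\Big)(3+7s^2).
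\]
Thus the integral in \eqref{eq:reduction} is at most $(\frac52-\frac45\delta^2)I_1+(1-\delta)I_0$.

Put $\xi=I_1/I_0$. Lemma \ref{lem:moments} gives $\xi\ge\delta$ and $I_2\ge\xi^2I_0$. So the right side of \eqref{eq:reduction} is at least $P(\xi)I_0$, where
\[
P(\xi)=2\xi^2-\Big(\frac52-\frac45\delta^2\Big)\xi+\frac78+\frac98\delta-2\delta^2.
\]
If $\delta\le\frac9{16}$, then $P(\xi)\ge2\xi^2-\frac52\xi+\frac78\ge\frac3{32}$. If $\delta\ge\frac9{16}$, then $4\delta-\frac52+\frac45\delta^2>0$, so $P$ is increasing on $[\delta,\infty)$. Using the tangent line inequality $\delta^3\ge\frac{27}{16}\delta-\frac{27}{32}$, we then get
\[
P(\xi)\ge P(\delta)=\frac78-\frac{11}8\delta+\frac45\delta^3\ge\frac15-\frac\delta{40}>0.
\]
This proves \eqref{eq:sep}.\qed

\section{Proof of Lemma \ref{lem:m2}}\label{sec:m2}

Set $\eps_2=\frac45$, and $\eps_m=\frac34$ for $m\ge3$. We distinguish two ranges of $\eps$.

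\subsection{The range $\eps\le\eps_m$}

We show that the mode $m$ is separated with $c\equiv0$, so that Lemma \ref{lem:criterion} applies. In this range $\delta\ge\frac35$, and $\lambda^2<6.51$ by Lemma \ref{lem:lambda}. Let $0\ne f\in\cO$ and $\phi=wf$.

For $N(\bar w\phi)=N(f)$ we use $f$ itself as the extension. We have $|\nabla f|^2=\frac12\Delta|f|^2$ in $\DD$, and $\frac12\partial_s|f|^2=\im(\bar ff')$ on the circle. Since $\rho$ is harmonic and $\rho\ge1-\eps$, Green's formula gives
\begin{equation}\label{eq:upper}
N(f)\le\fp(\sqrt\rho\,f)-\frac\eps2\oint x|f|^2+\frac12\Big(\frac{k^2}{1-\eps}-\lambda^2(1-\eps)\Big)I_0.
\end{equation}

To bound $N(w\phi)=N(w^2f)$ from below, let $Z$ be any extension of $h=\sqrt\rho\,w^2f$. We claim that
\begin{equation}\label{eq:modes}
\int\big(|\nabla Z|^2+(V-\lambda^2)|Z|^2\big)\ge2\pi\sum_{n\in\ZZ}(|n|-C_n)|h_n|^2,
\end{equation}
where $C_0=6/\eps^2$, $C_{\pm1}=3$, and $C_n=\frac32$ for $|n|\ge2$.

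By Lemma \ref{lem:lambda}, $\int V|Z|^2\ge\frac{10}3\eps^2|(Z,\omega)|^2$. After this replacement the angular frequencies decouple. Write the part of $Z$ with frequency $n$ as $H+v$, where $H=h_ns^{|n|}e^{in\theta}$ and $v\in H^1_0(\DD)$. Then
\[
\|\nabla(H+v)\|^2=2\pi|n||h_n|^2+\|\nabla v\|^2,\qquad\|H\|^2=\frac{2\pi|h_n|^2}{2|n|+2}.
\]
For $0\le t_0<t_1$, completing the square gives
\begin{equation}\label{eq:square}
t_1\|v\|^2-t_0\|H+v\|^2\ge-\frac{t_0t_1}{t_1-t_0}\|H\|^2.
\end{equation}
Take $t_0=6.51$. If $|n|=1$, then $\|\nabla v\|^2\ge t_1\|v\|^2$ with $t_1=14.68$, and the fraction in \eqref{eq:square} is below $12$. If $|n|\ge2$, we may take $t_1=26.37$, and the fraction is below $9$. This gives the stated $C_n$ for $n\ne0$.

For $n=0$ we split $H$ and $v$ into their components along $\omega$ and orthogonal to $\omega$, noting that $(1,\omega)^2=4\pi/j^2$. Along $\omega$ we use \eqref{eq:square} with $t_1=j^2$ and $t_0=j^2-2\eps^2\ge\lambda^2-\frac{10}3\eps^2$. On the orthogonal complement we use $t_1=26.37$ and $t_0=6.51$. The total loss is at most
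\[
2\pi\Big(\frac{j^2}{\eps^2}-2\Big)|h_0|^2+9\pi\Big(1-\frac4{j^2}\Big)|h_0|^2\le2\pi\,\frac6{\eps^2}|h_0|^2.
\]
This proves \eqref{eq:modes}.

Now $\oint|h|^2=I_1$ and $\fp(h)=\fp(\sqrt\rho\,f)+2I_1$. Also $2\pi(|h_1|^2+2|h_0|^2)\le\Pi(\sqrt\rho\,f)\le\frac{1-\delta}8I_0$ by Lemma \ref{lem:Pi}. The right side of \eqref{eq:modes} is therefore at least
\[
\fp(h)-\frac32I_1-2\pi\Big(\frac32|h_1|^2+\frac6{\eps^2}|h_0|^2\Big)\ge\fp(\sqrt\rho\,f)+\frac12I_1-\frac3{8(1+\delta)}I_0.
\]
Combining this with \eqref{eq:liouville}, \eqref{eq:upper} and Lemma \ref{lem:moments}, we obtain
\[
\frac{2\fb(\phi)+N(w\phi)-N(\bar w\phi)}{I_0}\ge\Big[2\delta^2+\frac\delta2-\frac3{8(1+\delta)}+\frac{\lambda^2(1-\eps)}2\Big]-k^2\Big(\frac1{2(1-\eps)}-2\Big).
\]
The square bracket is at least $0.72+0.3-0.235+0.578>1.36$. The subtracted term is nonpositive if $\eps\le\frac34$. If $m=2$ and $\eps\le\frac45$, it is at most $(8/5)^2/2=1.28$. Hence \eqref{eq:sep} holds.

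\subsection{The range $\eps>\eps_m$}

Here we compare with the ball of radius $R+1$ about the origin, which contains $\cR_{1,R}$. By \cite{CK57,CDGT00}, the divergence-free $L^2$ fields on this ball which are tangent to its boundary have an orthonormal basis $\{E_l\}$ of smooth curl eigenfields, $\curl E_l=\mu_lE_l$, with the following properties. Each $E_l$ is built from a spherical harmonic of some degree $n\ge1$ and order $m'$ with $|m'|\le n$. It has mode $m'$, and $(R+1)|\mu_l|$ is a positive zero of $J_{n+1/2}$. In particular, the basis fields of mode $m$ satisfy $(R+1)|\mu_l|\ge j_{m+1/2,1}$.

Suppose that $B\ne0$ is an eigenfield of mode $m$ on the torus with eigenvalue $\lambda$. Extend $B$ and its potential \eqref{eq:potential} by zero, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product on the ball. Since $A$ is normal to the boundary of the torus, integration by parts gives $\langle B,E_l\rangle=\mu_l\langle A,E_l\rangle$ and $\langle B,B\rangle=\lambda\langle A,B\rangle$. Expanding $B$ in the basis,
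\[
\langle B,B\rangle=\lambda\sum_l\frac{|\langle B,E_l\rangle|^2}{\mu_l}\le\frac{\lambda(R+1)}{j_{m+1/2,1}}\langle B,B\rangle.
\]
Thus $j_{m+1/2,1}\le\lambda(R+1)$.

If $m\ge3$, then $R<\frac43$ and $\lambda(R+1)<\frac73\sqrt7<6.2$, contrary to \eqref{eq:zeros}. If $m=2$, then $R<\frac54$. The function $(R+1)^2(j^2+\frac65R^{-2})$ is increasing for $R\ge1$, so Lemma \ref{lem:lambda} gives
\[
\lambda^2(R+1)^2\le\frac{81}{16}(5.784+0.768)<33.2<5.763^2.
\]
This again contradicts \eqref{eq:zeros}.\qed

\section{Proof of Lemma \ref{lem:trial}}\label{sec:trial}

We may assume that the rectangle is $[a,b]\times[-L/2,L/2]$. In this section $u$ is a real minimiser in \eqref{eq:mu}, normalised by $\int_a^bru^2\,dr=1$, and primes denote derivatives of functions of one variable. Put $K=\int_a^br^3u^2\,dr\le b^2$. Integration by parts and the equation $-(ru')'+u/r=\mu^2ru$ give
\begin{equation}\label{eq:umoments}
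\int_a^br^2uu'\,dr=-1,\qquad\int_a^br^4uu'\,dr=-2K,\qquad\int_a^br^3u'^2\,dr=\mu^2K+1.
\end{equation}

Let $g(z)=e^{i\kappa z}\cos^2(\kappa z)$ for $|z|\le L/2$, and $g(z)=0$ otherwise. Then $g\in H^2(\RR)$. For $a\le r\le b$ define
\[
p=r\big(\nu ug+i(ru)'g'\big),\qquad q=u\,(g-r^2g''),
\]
and set $p=q=0$ for other $r$. This choice is suggested by minimising over one component at a fixed vertical wave number, as in Newcomb's treatment of the pinch \cite{N60}. The pair is admissible, because $g\in H^2(\RR)$ and $u(a)=u(b)=0$. By Proposition \ref{prop:var} with $m=1$, it suffices to show that
\[
\mathcal J=\int\Big(r|i\partial_zp-\partial_rq|^2+\frac{|p|^2+|q|^2}r-2\nu\re(p\bar q)\Big)dr\,dz<0.
\]

Under the unitary Fourier transform in $z$, with $\partial_z$ corresponding to $i\ell$, the functions $p$ and $q$ become $p_\ell(r)\hat g(\ell)$ and $q_\ell(r)\hat g(\ell)$, where
\[
p_\ell=r\big((\nu-\ell)u-\ell ru'\big),\qquad q_\ell=(1+\ell^2r^2)u,\qquad\ell p_\ell+q_\ell'=u'+\ell(\nu+\ell)ru.
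\]
From \eqref{eq:mu} and \eqref{eq:umoments} we compute
\begin{align*}
\int_a^b\Big(r(\ell p_\ell+q_\ell')^2+\frac{q_\ell^2}r\Big)dr&=\mu^2-2\nu\ell+K\ell^2(\nu+\ell)^2+K\ell^4,\\
\int_a^b\frac{p_\ell^2}r\,dr&=\nu^2+K\mu^2\ell^2,\\
\int_a^bp_\ell q_\ell\,dr&=\nu(1+K\ell^2)+K\ell^3.
\end{align*}
The cubic terms cancel in $\mathcal J$, and Plancherel's theorem gives
\[
\mathcal J=\int_\RR\Big((\mu^2-\nu^2)(1+K\ell^2)-2\nu\ell+2K\ell^4\Big)|\hat g(\ell)|^2\,d\ell.
\]
On its support, $g=\frac14e^{-i\kappa z}+\frac12e^{i\kappa z}+\frac14e^{3i\kappa z}$, and the three exponentials are orthogonal there. Computing $\im\int\bar gg'$, $\int|g'|^2$ and $\int|g''|^2$ from this expansion, we find that the averages of $\ell$, $\ell^2$ and $\ell^4$ with respect to $|\hat g|^2d\ell$ are $\kappa$, $\frac73\kappa^2$ and $\frac{43}3\kappa^4$. Since $K\le b^2$ and $\nu\le\mu$, condition \eqref{eq:trialcond} implies $\mathcal J<0$.\qed

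\appendix

\section{Proof of Lemma \ref{lem:lambda}}\label{app:lambda}

The product formula for $J_0$ shows that
\[
\frac{J_0(js)}{1-s^2}=\prod_{i\ge2}\Big(1-\frac{j^2s^2}{j_{0,i}^2}\Big)
\]
is positive and decreasing on $[0,1]$. By Chebyshev's integral inequality, every increasing function $G$ therefore satisfies
\begin{equation}\label{eq:cheb}
\int G(s^2)\,\omega^2\le3\int_0^1(1-t)^2G(t)\,dt.
\end{equation}
With $G(t)=t$ we get $\int\rho^2\omega^2=1+\frac{\eps^2}2\int s^2\omega^2\le\frac98$. The first assertion follows by the Cauchy--Schwarz inequality.

The mean of $1/\rho$ on the circle $s^2=t$ is $(1-\eps^2t)^{-1/2}$. This is at least $1$, and by convexity in $\eps^2$ it is at most $1-\eps^2+\eps^2(1-t)^{-1/2}$. So \eqref{eq:cheb} gives $1\le M\le1+\eps^2/5$.

The trial function $\omega$ in \eqref{eq:rayleigh} gives $\lambda^2\le j^2+M\eps^2$. For the lower bound, substitute $Z=\sqrt\rho\,u$ in \eqref{eq:rayleigh}, as in \eqref{eq:liouville}. If $Z^\perp$ is the part of $Z$ orthogonal to $\omega$, then
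\[
\int\Big(|\nabla Z|^2+\frac{3\eps^2}{4\rho^2}|Z|^2\Big)\ge\Big(j^2+\frac23\eps^2\Big)|(Z,\omega)|^2+j_{1,1}^2\|Z^\perp\|^2\ge\Big(j^2+\frac23\eps^2\Big)\|Z\|^2,
\]
as required.\qed

\section{Proof of Lemma \ref{lem:weighted}}\label{app:weighted}

Put $\tilde V=V+7-\lambda^2>0$, so that $-\Delta Z+(\tilde V-7)Z=0$, and put $\cV=\int(1-s^2)\tilde V|Z|^2$. We multiply the equation by $(1-s^2)\bar Z$, integrate and take real parts. The result is
\[
\oint|h|^2=S(Z)+\cV+\int\Big(2+\frac{14}5s^2\Big)|Z|^2,
\]
where
\[
S(Z)=\int(1-s^2)|\nabla Z|^2-\frac{14}5\|Z\|^2-\frac{21}5\int(1-s^2)|Z|^2.
\]
So the lemma is equivalent to
\begin{equation}\label{eq:goal}
S(Z)+\cV\ge-2\tau^2.
\end{equation}

\subsection{Frequencies other than $\pm1$}

The form $S$ decouples the angular frequencies. The operator $-\Div((1-s^2)\nabla)$ is symmetric on smooth functions on the closed disk, and it does not raise the degree of polynomials. Its eigenfunctions are therefore the Zernike polynomials, which form an orthogonal basis of $L^2(\DD)$. The one with leading term $s^de^{in\theta}$, where $d=|n|,|n|+2,\dots$, has eigenvalue $d(d+2)-n^2$. The two lowest eigenvalues are $0,8$ for $n=0$, they are $2,14$ for $|n|=1$, and they are $4,20$ for $|n|=2$.

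Since $\int Z=0$ and $8>\frac{14}5+\frac{21}5$, the frequency $0$ contributes a nonnegative amount to $S(Z)$.

For the frequencies $1$ and $2$ we use the following moments. With respect to the probability measure on $\DD$ proportional to $s^2\,dx\,dy$, the function $1-s^2$ has mean $\frac13$ and variance $\frac1{18}$. For the measure proportional to $s^4\,dx\,dy$, it has mean $\frac14$ and variance $\frac3{80}$.

Split a function of frequency $2$ into a multiple of $w^2$, of norm $d_0$, and an orthogonal remainder, of norm $d_1$. On this function $S$ is at least
\[
\frac3{20}d_0^2-\frac{42}5\sqrt{\frac3{80}}\,d_0d_1+13d_1^2\ge0.
\]
By density this holds for all $H^1$ functions of frequency $2$. For a fixed radial profile, $S$ depends only on $|n|$ and increases with it. So every frequency with $|n|\ge2$ contributes a nonnegative amount.

\subsection{The frequencies $\pm1$}

Write the part of $Z$ with frequencies $\pm1$ as $\ell+Z_1$, where $\ell$ is a linear combination of $x$ and $y$, and $Z_1$ is orthogonal to $x$ and $y$. Now let $d_0=\|\ell\|$ and $d_1=\|Z_1\|$. The preceding discussion gives
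\begin{equation}\label{eq:S1}
S(Z)\ge-\frac{11}5d_0^2-\frac{42}{5\sqrt{18}}d_0d_1+7d_1^2.
\end{equation}
To control $d_0$, we test the equation for $Z$ against $(1-s^2)\bar\ell$:
\begin{equation}\label{eq:lintest}
\int\big(8-7(1-s^2)\big)Z\bar\ell+\int(1-s^2)\tilde VZ\bar\ell=2\oint h\bar\ell.
\end{equation}
Since $\oint|\ell|^2=4d_0^2$, the right side has modulus at most $4d_0\tau$.

The even part of $\rho^{-2}$ in $x$ increases with $\eps$. At $\eps=1$, integrating first in $y$, one finds
\[
\int\frac{(1-s^2)x^2}{(1+x)^2}=\frac{7\pi}6,\qquad\int\frac{(1-s^2)y^2}{(1+x)^2}=\frac\pi6.
\]
The corresponding integral with $xy$ vanishes for every $\eps$. As $V=\frac34\eps^2\rho^{-2}$ and $\|x\|^2=\|y\|^2=\pi/4$, it follows that
\[
\int(1-s^2)\tilde V|\ell|^2\le\Big(\frac72+\frac{7-\lambda^2}3\Big)d_0^2\le3.92\,d_0^2.
\]
Hence the second integral in \eqref{eq:lintest} has modulus at most $\cV+0.98\,d_0^2$. Taking real parts in \eqref{eq:lintest}, we obtain
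\[
\cV\ge\Big(\frac{17}3-0.98\Big)d_0^2-\frac7{\sqrt{18}}d_0d_1-4d_0\tau.
\]
We add this to \eqref{eq:S1} and use $\frac{77}{5\sqrt{18}}d_0d_1\le7d_1^2+0.48\,d_0^2$. This gives
\[
S(Z)+\cV\ge\Big(\frac{52}{15}-0.98-0.48\Big)d_0^2-4d_0\tau\ge2d_0^2-4d_0\tau\ge-2\tau^2,
\]
which is \eqref{eq:goal}.\qed

\end{document}
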